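# Ladders from trees by walking down one branch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conant and Terry proved that a $[0,1]$-valued function admitting a $(\binom{2k}{k}-1,2\delta)$-tree admits a $(k,\delta)$-ladder. We give a short, self-contained proof. We walk down one branch of the tree, write down one new word at each step, and apply the pigeonhole principle to the words. No tree embeddings and no Ramsey lemma for trees are needed. The same walk, with one counting lemma, also proves their theorem on tight ladders and improves its bound from $(1/\epsilon)^{O(k/\epsilon^2)}$ to $(1/\epsilon)^{O(k/\epsilon)}$.

## 1. Introduction

In the binary tree of height $t$, the *nodes* are the binary strings of length less than $t$, and the *leaves* are those of length $t$. Juxtaposition denotes concatenation, and $u\preceq v$ means that $u$ is a prefix of $v$, possibly equal to $v$.

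Fix $f\colon X\times Y\to[0,1]$, an integer $k\ge1$, and $\delta>0$. We use the definitions of Conant and Terry [CT].

- A *$(t,\delta)$-tree* for $f$ consists of $x_\sigma\in X$ and $r_\sigma\in[0,1]$ for each node $\sigma$, and $y_\eta\in Y$ for each leaf $\eta$, such that
$$f(x_\sigma,y_\eta)\le r_\sigma\ \text{ if }\sigma0\preceq\eta,\qquad f(x_\sigma,y_\eta)\ge r_\sigma+\delta\ \text{ if }\sigma1\preceq\eta.$$
- A *$(k,\delta)$-ladder* for $f$ consists of rows $x_1,\dots,x_k\in X$, columns $y_1,\dots,y_k\in Y$, and values $r_1,\dots,r_k\in[0,1]$ such that
$$f(x_i,y_j)\le r_i\ \text{ if }j<i,\qquad f(x_i,y_j)\ge r_i+\delta\ \text{ if }j\ge i.$$
- A ladder is *uniform* if its values are all equal. A uniform ladder is *$\epsilon$-tight* if the entries $f(x_i,y_j)$ with $j<i$ lie in one interval of length at most $\epsilon$, and those with $j\ge i$ lie in another.

The main theorem of [CT] is the following.

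**Theorem 1** ([CT, Theorem 1.11]). *If $f$ admits a $(\binom{2k}{k}-1,\,2\delta)$-tree, then $f$ admits a $(k,\delta)$-ladder.*

### Previous results

For binary relations, Hodges [H] extracted a $k$-ladder from a tree of height $2^{k+1}-2$, making a theorem of Shelah quantitative. Real-valued versions, for other kinds of ladders, were proved by Daskalakis and Golowich [DG] and by Anderson and Benedikt [AB]. The factor $2$ in the scale in Theorem 1 cannot be reduced [CT, Proposition 3.4].

The proof in [CT] is the only proof of Theorem 1 that we know of. It develops tree embeddings, proves a Ramsey lemma for them, and then runs a two-parameter induction that passes to a monochromatic embedded subtree at every stage. The arguments for binary relations in [H], [ALMM] and [HL, Lemma 4.1] also rest on a form of that Ramsey lemma.

The second main result of [CT], Theorem 1.14, extracts an $\epsilon$-tight $(k,\delta)$-ladder from a $(t,2\delta+\epsilon)$-tree with $t=(1/\epsilon)^{O(k/\epsilon^2)}$. This improved the bound $2^{(1/\epsilon)^{O(k/\epsilon)}}$ of [DG] and recovered a bound claimed in [JKT]. As in [CT], asymptotic bounds assume $\epsilon<1/2$.

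### What is new

Section 2 proves Theorem 1 in full from the definitions. One greedy walk and one count replace the embeddings, the Ramsey lemma and the two-parameter induction. The bound also gets a direct meaning: $\binom{2k}{k}-1$ is the number of binary words with fewer than $k$ zeros and fewer than $k$ ones.

Section 3, which is not needed for Theorem 1, uses the same walk to strengthen [CT, Theorem 1.14].

**Theorem 2.** *Let $0<\epsilon<1$, $p=\lceil 3/\epsilon\rceil$ and $t=3p^{pk+3}$, so that $t=(1/\epsilon)^{O(k/\epsilon)}$. If $f$ admits a $(t,2\delta+\epsilon)$-tree, then $f$ admits an $\epsilon$-tight uniform $(k,\delta)$-ladder.*

### Ideas borrowed

Comparing nodes with a fixed leaf and then turning the opposite way comes from the proofs in [H, ALMM, CT]. The cut at $r_\sigma+\delta$ and the two resulting cases are from [CT]. Our list of words is a tree of types, as in [ER] and [MS], and its count is the lattice-path count behind the Erdős–Szekeres bound [ES]. Choosing a branch by contradicting a predictor is Littlestone's adversary argument [L]. Predictors built from previously consistent hypotheses appear in [AADDF] and [KS]. Lemma 4 is a Sauer–Shelah argument for trees, in the style of [RST] and [B].

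## 2. Proof of Theorem 1

For Theorem 1 we need the following lemma only with $C=\{0,1\}$ and $d(a)=a$. The proof is the same for any alphabet.

**Lemma 3.** *Let $C$ be a finite alphabet, and give each letter $a$ a direction $d(a)\in\{0,1\}$. Let $t$ be at least the number of words over $C$, including the empty word, in which every letter occurs fewer than $k$ times. In the binary tree of height $t$, assign a letter $c(\sigma,\eta)\in C$ to every pair of a node $\sigma$ and a leaf $\eta$.*

*Then there are a letter $a$, nodes $\sigma_1,\dots,\sigma_k$ and leaves $\eta_0,\dots,\eta_k$ such that*
$$c(\sigma_i,\eta_j)=a\ \text{ if }j<i,\qquad \sigma_i\,d(a)\preceq\eta_j\ \text{ if }j\ge i.$$

*Proof.* We walk from the root to a leaf, keeping a list of distinct words. Each listed word $w$ carries a leaf $L(w)$ and, if $w$ is nonempty, a node $N(w)$. At first the list contains only the empty word, with an arbitrary leaf. At a node $\sigma$ we do two things.

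1. *Spell a new word.* Start with the empty word $w$. As long as $w$ is on the list, append the letter $c(\sigma,L(w))$ to $w$. The list is finite, so this stops at a nonempty word $w$ that is not on the list.
2. *Move and record.* Move to the child $\sigma\,d(a)$, where $a$ is the last letter of $w$. Add $w$ to the list, with $N(w)=\sigma$ and with $L(w)$ any leaf extending $\sigma\,d(a)$.

Every proper prefix of a listed word was listed before it. Moreover, if $w$ is listed and $ua\preceq w$ for a word $u$ and a letter $a$, then
$$c\big(N(w),L(u)\big)=a\qquad\text{and}\qquad N(ua)\,d(a)\preceq L(w).\tag{1}$$
The first statement is the rule by which $w$ was spelled. The second holds because the walk entered $N(ua)\,d(a)$ when $ua$ was listed, and $L(w)$ was chosen then or later.

After $t$ steps the list has $t+1$ words. So some listed word $w$ contains some letter $a$ at least $k$ times. Let $u_0a,\dots,u_{k-1}a$ be the prefixes of $w$ ending at the first $k$ occurrences of $a$, and let $u_k=w$. Put
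$$\sigma_i=N(u_{i-1}a),\qquad \eta_j=L(u_j).$$
If $j<i$, then $u_ja\preceq u_{i-1}a$, and the first part of (1) gives $c(\sigma_i,\eta_j)=a$. If $j\ge i$, then $u_{i-1}a\preceq u_j$, and the second part gives $\sigma_i\,d(a)\preceq\eta_j$. ∎

**Proof of Theorem 1.** The number of binary words with fewer than $k$ zeros and fewer than $k$ ones is
$$\sum_{i=0}^{k-1}\sum_{j=0}^{k-1}\binom{i+j}{i}=\sum_{i=0}^{k-1}\binom{k+i}{k-1}=\binom{2k}{k}-1.$$
So Lemma 3 applies to the given tree with $C=\{0,1\}$, $d(a)=a$, and
$$c(\sigma,\eta)=1\iff f(x_\sigma,y_\eta)\le r_\sigma+\delta.$$
Write $x'_i=x_{\sigma_i}$, $r'_i=r_{\sigma_i}$ and $y'_j=y_{\eta_j}$. By the lemma and the definition of a tree of scale $2\delta$, the entry $f(x'_i,y'_j)$ satisfies the following bounds.

| | $j<i$ | $j\ge i$ |
|---|---|---|
| $a=1$ | $\le r'_i+\delta$ | $\ge r'_i+2\delta$ |
| $a=0$ | $>r'_i+\delta$ | $\le r'_i$ |

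If $a=1$, then $x'_1,\dots,x'_k$ and $y'_1,\dots,y'_k$ form a $(k,\delta)$-ladder with values $r'_i+\delta$. These values lie in $[0,1]$, since $r'_i+2\delta\le f(x'_i,y'_i)\le1$.

If $a=0$, then $x'_k,\dots,x'_1$ and $y'_{k-1},\dots,y'_0$ form a $(k,\delta)$-ladder with values $r'_k,\dots,r'_1$. Indeed, its $(i,j)$ entry is $f(x'_{k+1-i},y'_{k-j})$, and $k-j<k+1-i$ exactly when $j\ge i$. ∎

**Remarks.**

(a) If all the values $r_\sigma$ are equal, the ladder obtained is uniform. This is [CT, Corollary 3.1].

(b) Height $\binom{2k-2}{k-1}$ already suffices in Theorem 1. In both cases above one column was left unused, so the proof gives rows $1,\dots,k$ and columns $0,\dots,k$ satisfying the ladder inequalities. Given a tree of height $\binom{2k-2}{k-1}$ with $k\ge2$, apply this with $k-1$ in place of $k$ to the subtree rooted at the string $1$. Then add the original root, with its own value, as row $0$. All the leaves used begin with $1$, so this row also satisfies the ladder inequalities. For $k=1$ the two bounds agree.

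This saves a factor tending to $4$. Conant and Terry note that constant-factor savings are possible, and ask whether height $O(2^k)$ suffices [CT, Question 3.3]. We do not answer that question.

## 3. Tight ladders

Let $\epsilon$ and $p$ be as in Theorem 2, and let $C$ be the set of the $p$ intervals $[\frac{i-1}{p},\frac ip]$, $1\le i\le p$. Call a pair $(A,B)\in C^2$ *far* if
$$\max B-\min A\ge2\delta+\epsilon.$$
An *$(A,B)$-tree* of height $h\ge0$ labels the nodes and leaves of the binary tree of height $h$ by elements $x_\sigma\in X$ and $y_\eta\in Y$ so that
$$f(x_\sigma,y_\eta)\in A\ \text{ if }\sigma0\preceq\eta,\qquad f(x_\sigma,y_\eta)\in B\ \text{ if }\sigma1\preceq\eta.$$
For $h=0$ this is a single element of $Y$.

**Lemma 4.** *Let $s\ge1$ be an integer and $t=3p^3s$. If $f$ admits a $(t,2\delta+\epsilon)$-tree, then there is an $(A,B)$-tree of height at least $s$ for some far pair $(A,B)$.*

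*Proof.* Suppose not. For a nonempty set $S$ of leaves of the given tree and a far pair $(A,B)$, let $D_{A,B}(S)$ be the largest height of an $(A,B)$-tree with leaf labels in $\{y_\eta:\eta\in S\}$. Let $D(S)$ be the sum of these numbers over all far pairs. Each $D_{A,B}$ is monotone under inclusion, and $0\le D(S)\le p^2s$.

We claim that if all leaves in $S$ extend one string $\sigma$ of length $t-h$, then
$$|S|\le(3/2)^h(2p)^{D(S)}.\tag{2}$$
We use induction on $h$, the case $h=0$ being trivial. For $h\ge1$, cover $S$ by the pieces
$$S_{b,A}=\{\eta\in S:\ \sigma b\preceq\eta,\ f(x_\sigma,y_\eta)\in A\}\qquad(b\in\{0,1\},\ A\in C).$$
Call a piece *full* if it is nonempty and has the same value of $D$ as $S$.

Suppose that $S_{0,A}$ and $S_{1,B}$ are both full. They are nonempty and the given tree has scale $2\delta+\epsilon$, so $(A,B)$ is far. Since every summand of $D$ is monotone, both pieces supply an $(A,B)$-tree of height $D_{A,B}(S)$. Joining these two trees under a root labelled $x_\sigma$ gives one of height $D_{A,B}(S)+1$, a contradiction.

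So one of the two sides of $\sigma$ has no full piece. Apply the induction hypothesis to each of the at most $p$ nonempty pieces on that side, and to the whole part of $S$ on the other side if it is nonempty. This gives
$$|S|\le(3/2)^{h-1}\Big(p\,(2p)^{D(S)-1}+(2p)^{D(S)}\Big)=(3/2)^h(2p)^{D(S)},$$
which proves (2).

Now take $S$ to be the set of all $2^t$ leaves. Since $2p\le2^p$, inequality (2) gives
$$(4/3)^t\le(2p)^{p^2s}\le2^{p^3s}=2^{t/3}.$$
This is false, because $(4/3)^3>2$. ∎

**Proof of Theorem 2.** By Lemma 4 there is an $(A,B)$-tree $(x_\sigma),(y_\eta)$ of height at least $p^{pk}$, with $(A,B)$ far. For every $I\in C$,
$$(\min B-\max I)+(\min I-\max A)=\max B-\min A-\frac3p\ge2\delta.$$
Set $d(I)=1$ if $\min B-\max I\ge\delta$. Otherwise set $d(I)=0$, in which case $\min I-\max A\ge\delta$. Let $c(\sigma,\eta)$ be an interval in $C$ containing $f(x_\sigma,y_\eta)$.

A word over $C$ in which every letter occurs fewer than $k$ times has length less than $pk$. There are fewer than $p^{pk}$ such words, so Lemma 3 applies. It gives an interval $I\in C$ and elements $x'_i=x_{\sigma_i}$, $y'_j=y_{\eta_j}$ with $f(x'_i,y'_j)\in I$ for $j<i$.

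- If $d(I)=1$, then $f(x'_i,y'_j)\in B$ for $j\ge i$. So $x'_1,\dots,x'_k$ and $y'_1,\dots,y'_k$ form a uniform $(k,\delta)$-ladder with value $\max I$. Its low entries lie in $I$ and its high entries lie in $B$.
- If $d(I)=0$, then $f(x'_i,y'_j)\in A$ for $j\ge i$. So $x'_k,\dots,x'_1$ and $y'_{k-1},\dots,y'_0$ form a uniform $(k,\delta)$-ladder with value $\max A$. Its low entries lie in $A$ and its high entries lie in $I$.

All these intervals have length $1/p\le\epsilon$, so the ladder is $\epsilon$-tight. ∎
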